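\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setenumerate{label=(\roman*),leftmargin=*,widest*=3}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand*\srs{\textup{\textsf{srs}}}
\newcommand*\gsquare{\mathbin{\square}}

\begin{document}

\title{A short proof that the \srs\ network minimizes length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alex and Grosse-Brauckmann proved that the \srs\ network is the unique shortest triply periodic network for a given volume of the fundamental domain. We give a short direct proof. A suitable subgraph of the quotient is drawn on the sphere with four faces, and the vertices of a regular tetrahedron are assigned to these faces. This bounds the length from below by the trace of a matrix whose determinant controls the volume.
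\end{abstract}

\maketitle

\section{Introduction}

The Steiner problem asks for the shortest connected graph through finitely many given points~\cite{IT}. In its periodic version no points are given. Instead, the graph has to be invariant under a lattice, and its length is counted once per period. Such graphs are called \emph{networks}; the precise definition is in Section~\ref{sec:networks}.

A distinguished example in $\R^3$ is the \srs\ network, or Laves graph~\cite{Coxeter}, which guided Schoen to the gyroid minimal surface~\cite{Schoen}. Three edges of equal length meet at $120^\circ$-angles at each of its vertices, and its quotient is the complete graph~$K_4$. For a network $N$ with lattice $\Lambda$, write $L$ for the length of $N/\Lambda$ and $V$ for the volume of $\R^3/\Lambda$. Alex and Grosse-Brauckmann characterized \srs\ in terms of these two numbers \cite[Theorem~A]{AG}:

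\begin{maintheorem}\label{thm:A}
For every triply periodic network $N$ in $\R^3$ we have
\begin{equation}\label{eq:main}
  \frac{L^3}{V}\ge\frac{27}{\sqrt2}\,.
\end{equation}
Equality holds if and only if $N$ is the \srs\ network and $\Lambda$ is its body-centred cubic lattice.
\end{maintheorem}

\noindent
As in \cite{AG}, uniqueness is understood up to similarities, including reflections, and up to vertices of degree~$2$ which subdivide a straight edge.

The proof in \cite{AG} first produces a minimizer for each lattice and shows that only two quotient graphs need to be considered. For both graphs it computes $V$ from the edge lengths. The resulting cubic polynomials are maximized with Lagrange multipliers, after a separate study of their boundary values. We replace these steps with one chain of inequalities which applies to every network. It needs no existence theorem, no list of quotient graphs, and no calculus.

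The argument has three parts. In Lemma~\ref{lem:faces} we pass to a subgraph of $N/\Lambda$ with three independent cycles. Such a graph is planar and has four faces, whose boundaries define lattice vectors $g_0,\ldots,g_3$. In Lemma~\ref{lem:trace} we position a regular tetrahedron $a_0,\ldots,a_3$ with unit edges such that $\sum_i\langle g_i,a_i\rangle\ge3(V/\sqrt2)^{1/3}$. Since each edge of the subgraph contributes at most its length to this sum, \eqref{eq:main} follows (Theorem~\ref{thm:estimate}). The equality case can be read off from the same inequalities (Theorem~\ref{thm:equality}).

Several ingredients come from earlier work. The passage to a spanning tree with three further edges is taken from \cite[Section~2]{AG}. Assigning the vertices of a regular simplex to regions is the idea behind the paired calibrations of Lawlor and Morgan~\cite{LM}; see \cite{MM,PP} for calibrations of Steiner networks. In graph theory, taking differences of values on adjacent faces is Tutte's construction of flows~\cite{Tutte}, and its simplex version is known to give flows of unit vectors~\cite{MMRT}. Estimating a trace by a determinant is familiar from the work of Kotani and Sunada~\cite{KS,Sunada}, who minimize the sum of the squared edge lengths. What we add is the observation that planarity makes these tools apply to the length of an arbitrary triply periodic network.

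Our proof should also be compared with L\'angi's theorem that the regular truncated octahedron has the least mean width among parallelohedra of given volume~\cite{Langi}. There the constant $27/\sqrt2$ arises for the total length of the generating segments. L\'angi works with a tetrahedron and an isotropy condition as well, but then maximizes the same polynomial as in \cite{AG}, again with Lagrange multipliers. The way we solve equation~\eqref{eq:isotropy} below appears in his Section~3.

The problem of \cite{AG} for dimensions $n\ge4$ is not settled by our argument, since a graph with four independent cycles need not be planar.

\section{Networks and their faces}\label{sec:networks}

\begin{definition}
A \emph{triply periodic network} is a connected graph $N$, mapped to $\R^3$ with straight edges of positive length, on which a lattice $\Lambda\subset\R^3$ of rank~$3$ acts by translations with finite quotient graph $\Gamma=N/\Lambda$. Its \emph{length} $L$ is the sum of the edge lengths of~$\Gamma$, and its \emph{volume} $V$ is the volume of $\R^3/\Lambda$.
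\end{definition}

The graph $\Gamma$ may have loops and multiple edges. In \cite{AG} the network is also required to be simple and immersed, but we have no need for this.

An oriented edge $e$ of $\Gamma$ has an \emph{edge vector} $v_e\ne0$, which points from the initial to the terminal vertex of any lift of~$e$. It changes sign when $e$ is reversed. The sum of the edge vectors along a closed walk is its \emph{period}, that is, the element of $\Lambda$ which takes the initial vertex of a lift to its terminal vertex. Since $N$ is connected, the periods define a surjective homomorphism $H_1(\Gamma,\Z)\to\Lambda$.

The graph $\Gamma$ and its edge vectors determine $\Lambda$, and they determine $N$ up to translation. Indeed, two walks from a base vertex lift to walks with the same endpoint in~$N$ exactly if they have the same endpoint in $\Gamma$ and the same sum of edge vectors. This sum gives the position of the endpoint.

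The \emph{circuit rank} $1-\#\text{vertices}+\#\text{edges}$ of a finite connected graph is the rank of its first homology group. It is invariant under subdivision, and it cannot increase on passing to a connected subgraph.

Suppose a connected subgraph $G\subset\Gamma$ is drawn on the oriented sphere, with faces~$F_i$. Orient its edges arbitrarily, and let $F_{\ell(e)}$ and $F_{r(e)}$ be the faces to the left and to the right of~$e$; they may coincide. The boundary of $F_i$ is a closed walk with period
\begin{equation}\label{eq:periods}
  g_i=\sum_{\ell(e)=i}v_e-\sum_{r(e)=i}v_e\,.
\end{equation}

\begin{lemma}\label{lem:faces}
The quotient $\Gamma$ of a triply periodic network has a connected subgraph~$G$ of circuit rank~$3$ which can be drawn on the sphere. Any such drawing has four faces $F_0,\ldots,F_3$, and $G$ can be chosen such that their periods satisfy
\[
  g_0+g_1+g_2+g_3=0\qquad\text{and}\qquad|\det(g_1,g_2,g_3)|\ge V\,.
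\]
\end{lemma}

\begin{proof}
Choose a spanning tree of $\Gamma$. Each remaining edge closes a cycle, and the periods of these cycles generate~$\Lambda$. Select three edges for which the periods are linearly independent, and add them to the tree. The resulting graph $G$ has circuit rank~$3$.

By Kuratowski's theorem \cite[Chapter~4]{Diestel}, a finite graph which is not planar contains a subdivision of $K_{3,3}$ or~$K_5$. These graphs have circuit rank $4$ and~$6$, so $G$ is planar. Euler's formula shows that there are four faces.

Summing \eqref{eq:periods} over $i$ gives $\sum_i g_i=0$. A simple cycle of $G$ encloses a union of faces, so up to sign its period is a sum of some of the~$g_i$. Hence $g_1,g_2,g_3$ span~$\R^3$. As they lie in $\Lambda$, their determinant is a nonzero integer multiple of~$V$.
\end{proof}

\begin{remark*}
Kuratowski's theorem is only a convenience here. It suffices to draw each block of $G$, and a block other than an edge arises from a cycle by attaching at most two paths in succession. After the first path is attached there are three faces, and each point of the graph lies on at least two of them. So any two points share a face, in which the second path can be drawn.
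\end{remark*}

\section{A trace inequality for the regular tetrahedron}

The constant in Theorem~\ref{thm:A} comes from the inequality of arithmetic and geometric means. We regard vectors as columns.

\begin{lemma}\label{lem:trace}
Let $g_0,\ldots,g_3\in\R^3$ have sum zero and $D:=|\det(g_1,g_2,g_3)|>0$. Then there is a regular tetrahedron with unit edges, centred at the origin, whose vertices $a_0,\ldots,a_3$ have the following property. The matrix $S:=\sum_{i=0}^3g_ia_i^T$ satisfies
\[
  \tr S\ge3\Bigl(\frac D{\sqrt2}\Bigr)^{1/3},
\]
and equality implies $S=\lambda I$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
Start with any regular tetrahedron $b_0,\ldots,b_3$ with unit edges, centred at the origin. It has $|\det(b_1-b_0,b_2-b_0,b_3-b_0)|=1/\sqrt2$. Therefore
\[
  M:=\sum_{i=0}^3g_ib_i^T=\sum_{i=1}^3g_i(b_i-b_0)^T
  \qquad\text{satisfies}\qquad|\det M|=\frac D{\sqrt2}\,.
\]
By polar decomposition, there is $Q\in O(3)$ such that $MQ^T$ is symmetric and positive definite. Set $a_i:=Qb_i$, so that $S=MQ^T$. The eigenvalues of $S$ are positive and have product $D/\sqrt2$. Thus their sum is at least $3(D/\sqrt2)^{1/3}$, with equality only if they coincide.
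\end{proof}

\section{The length estimate for triply periodic networks}

We now place the vertex $a_i$ on the face $F_i$ and compare each edge vector with the difference across that edge.

\begin{theorem}\label{thm:estimate}
Every triply periodic network satisfies $L^3/V\ge27/\sqrt2$.
\end{theorem}

\begin{proof}
Take $G$ and $g_0,\ldots,g_3$ from Lemma~\ref{lem:faces}, and then $a_0,\ldots,a_3$ and $S$ from Lemma~\ref{lem:trace}. For each edge $e$ of $G$ set
\[
  u_e:=a_{\ell(e)}-a_{r(e)}\,.
\]
This vector has length $1$ or~$0$. Inserting \eqref{eq:periods} into the definition of $S$ gives
\begin{equation}\label{eq:S}
  S=\sum_{e\in G}v_eu_e^T\,,
\end{equation}
and consequently
\begin{equation}\label{eq:chain}
  L\ge\sum_{e\in G}|v_e|\ge\sum_{e\in G}\langle v_e,u_e\rangle=\tr S\ge3\Bigl(\frac V{\sqrt2}\Bigr)^{1/3}.
\end{equation}
Taking third powers proves the claim.
\end{proof}

\begin{remark*}
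The proof works for any tetrahedron with $|a_i-a_j|\le1$ whenever $F_i$ and $F_j$ share an edge. It yields $L^3/V\ge27\delta$, where $\delta=|\det(a_1-a_0,a_2-a_0,a_3-a_0)|$. For instance, let $\Gamma=D_1\gsquare D_2$ be the $4$-cycle with two opposite edges doubled. Draw it such that the double edges bound the faces $F_0$ and $F_1$, which then share no edge. Let $a_0a_2a_3$ and $a_1a_2a_3$ be unit equilateral triangles in perpendicular planes. Then $\delta=3/4$, and we recover the estimate $L^3/V\ge81/4$ of \cite[Theorem~B]{AG}. We do not address the further assertions of that theorem.
\end{remark*}

\section{The \srs\ network and the case of equality}

We recall the \srs\ network in coordinates (compare \cite{Coxeter,Sunada}). Its lattice is body-centred cubic, generated by
\[
  h_1=(-2,2,2)\,,\qquad h_2=(2,-2,2)\,,\qquad h_3=(2,2,-2)\,.
\]
With $p_0=0$, $p_1=(0,1,-1)$, $p_2=(-1,0,1)$ and $p_3=(1,-1,0)$, the network is the lattice orbit of the six segments
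\[
  [p_0,p_1]\,,\quad[p_0,p_2]\,,\quad[p_0,p_3]\,,\quad
  [p_1,p_2+h_3]\,,\quad[p_2,p_3+h_1]\,,\quad[p_3,p_1+h_2]\,.
\]
The quotient is $K_4$. Its three triangles through $p_0$ have the periods $h_1,h_2,h_3$, so the network is connected. Each segment has length $\sqrt2$. Hence $L=6\sqrt2$ and $V=|\det(h_1,h_2,h_3)|=32$, which gives equality in~\eqref{eq:main}.

The following statement therefore completes the proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:equality}
Up to similarity and subdivision of edges, there is only one triply periodic network, together with its lattice, such that $L^3/V=27/\sqrt2$.
\end{theorem}

\begin{proof}
For such a network, all three inequalities in \eqref{eq:chain} are equalities. Since edges have positive length, we obtain in turn:
\begin{enumerate}
\item $G=\Gamma$;
\item $v_e=|v_e|\,u_e$ for each edge $e$, and in particular $\ell(e)\ne r(e)$;
\item $S=\lambda I$ with $\lambda>0$.
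\end{enumerate}
Note that (ii) is independent of the orientation of~$e$.

We first determine the lengths. For $i\ne j$ let $x_{ij}$ be the total length of the edges which separate $F_i$ from~$F_j$. By (i)--(iii), equation \eqref{eq:S} reads
\begin{equation}\label{eq:isotropy}
  \lambda I=\sum_{i<j}x_{ij}(a_i-a_j)(a_i-a_j)^T\,.
\end{equation}
The vertices of the tetrahedron satisfy $\langle a_i,a_j\rangle=\frac12\delta_{ij}-\frac18$. For $k\ne m$, multiply \eqref{eq:isotropy} by $a_k^T$ from the left and by $a_m$ from the right. Only the term with $\{i,j\}=\{k,m\}$ survives, and we find $-\lambda/8=-x_{km}/4$. So all six numbers $x_{ij}$ equal $\lambda/2$.

Next we determine the graph. By (ii) there is no vertex of degree~$1$. At a vertex of degree~$2$, the two edges, oriented consecutively, have the same left face and the same right face. By (ii) they have the same direction, and we merge them into one edge. Thus we may assume that all degrees are at least~$3$. Since $\Gamma$ has circuit rank~$3$,
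\[
  2\cdot\#\text{edges}\ge3\cdot\#\text{vertices}=3\,(\#\text{edges}-2)\,,
\]
so there are at most six edges. As all $x_{ij}$ are positive, there is exactly one edge $e_{ij}$ between each pair of faces, and it has length~$\lambda/2$. It follows that $\Gamma$ has four vertices, all of degree~$3$.

The three faces $F_i,F_j,F_k$ around a vertex are distinct by~(ii), so the incident edges are $e_{ij},e_{jk},e_{ki}$. Two vertices with the same triple of faces would form a component of $\Gamma$, which is impossible. Hence the vertices correspond to the four triples, and $\Gamma=K_4$. By (ii), the outgoing edge vectors at the vertex $\{i,j,k\}$ are, up to a common sign,
\[
  \tfrac\lambda2(a_i-a_j)\,,\qquad\tfrac\lambda2(a_j-a_k)\,,\qquad\tfrac\lambda2(a_k-a_i)\,.
\]
An edge has opposite outgoing vectors at its two ends, so the sign at one vertex fixes the signs at the other three.

We have determined $\Gamma$ and its edge vectors up to an overall sign, the factor~$\lambda$, and the position of the regular tetrahedron. By Section~\ref{sec:networks}, this determines $N$ and $\Lambda$ up to similarity.
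\end{proof}

\end{document}
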